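\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Stab}{Stab}
\newcommand\FS{\mathcal{FS}}
\newcommand\cS{\mathcal S}
\newcommand\cR{\mathcal R}
\newcommand\cB{\mathcal B}
\newcommand\bdy{\partial}

\title{The free splitting complex of a free group:\\ Hyperbolicity by shortening loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $F$ be a free group of finite rank $n\ge 2$. By a \emph{free splitting} of $F$ we mean a simplicial tree $T$, not a point, on which $F$ acts minimally and with trivial edge stabilizers. We always give $T$ its natural cell structure, in which every vertex has valence at least $3$. Two free splittings are \emph{conjugate} when they are equivariantly homeomorphic.

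The $k$-simplices of the \emph{free splitting complex} $\FS(F)$ are the conjugacy classes of free splittings with $k+1$ orbits of edges, and one passes to a face by collapsing some of those orbits. This complex is isomorphic to Hatcher's complex of spheres in $\#_n(S^1\times S^2)$ \cite{Hatcher}. We give a short proof of the following theorem of Handel and Mosher \cite{HM}.

\begin{maintheorem}
For every $n \ge 2$, the geodesic simplicial metric on $\FS(F)$ is Gromov hyperbolic.
\end{maintheorem}

The original proof uses Stallings fold paths. Hilion and Horbez \cite{HH} shortened it by using surgery on sphere systems in normal form. Bestvina and Feighn \cite[Appendix]{BF} sketched a simplification using more general folding paths, and their changes are taken up in the relative theory \cite{HMrel,HMoverview}. All of these proofs follow one plan. They construct a family of paths, comb those paths across zig-zags, define a projection of the complex to each path, and verify the three axioms of Masur and Minsky \cite{MM}.

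The proof given here has no projections and does not use those axioms. We perform surgery on all the vertices of a loop at once, and we shorten the loop whenever two neighbors acquire a common descendant. Each shortening costs five triangles of bounded size, so $\FS(F)$ satisfies a linear isoperimetric inequality. Folds and normal forms are not needed either, because a surgery is just the intersection of subsets of $\bdy F$. Beyond standard facts about trees, the one result we quote is that a linear isoperimetric inequality implies hyperbolicity. The earlier proofs show in addition that their paths are unparameterized quasigeodesics, which we do not reprove.

Several ingredients come from earlier work, of which \cite{HH} is the closest. Our surgery is Hatcher's innermost disc surgery \cite{Hatcher}, which Hatcher and Vogtmann \cite{HV} used to obtain exponential isoperimetric inequalities for $\mathrm{Out}(F)$. We express it by intersecting the sides of crossing cuts, a device that goes back to Stallings \cite{Stallings}; Clay, Qing and Rafi \cite{CQR} give a related description by means of the Guirardel core. Proposition~\ref{PropBound} is a version of the blue--red diameter bound of \cite[Lemma~5.2]{HM} and of the analysis of common descendants in \cite{HH}. The monotone complexity in its proof is adapted from Handel and Mosher, and the idea of using such a bound to shorten a path is their ``pushing down peaks''. Our contribution is the loop argument of Section~\ref{SecMain}, together with the set theoretic proofs in Sections~\ref{SecSurgery} and~\ref{SecBound}.

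\subsection*{Outline of the proof}

\subparagraph{Section~\ref{SecComplex}.} We recall the standard description of the simplices of $\FS(F)$ as \emph{systems}, which are invariant families of nested partitions of $\bdy F$.

\subparagraph{Sections~\ref{SecSurgery} and~\ref{SecIso}.} We define surgery, which moves a system toward a fixed base vertex. We then state the isoperimetric criterion, which reduces the Main Theorem to Proposition~\ref{PropFill}.

\subparagraph{Section~\ref{SecBound}.} We color a system red and blue, and show that surgery moves it only a bounded distance before a red partition and a blue one coincide.

\subparagraph{Section~\ref{SecMain}.} We apply that bound to every edge of a loop and prove Proposition~\ref{PropFill}.

\section{The free splitting complex}\label{SecComplex}

Since $\FS(F)$ is finite dimensional, it is quasi-isometric to its $1$-skeleton, and it suffices to prove that the $1$-skeleton is connected and hyperbolic \cite[Chapter~I.7 and Theorem~III.H.1.9]{BH}. We write $d$ for distance in the $1$-skeleton.

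We use three standard consequences of Bass--Serre theory \cite{ScottWall}. A free splitting has at most $3n-3$ orbits of edges. Its vertex stabilizers are free factors of $F$ of rank less than $n$, possibly trivial. A free factor that is properly contained in another free factor has smaller rank.

\subsection{Cuts and systems}

Fix a basis of $F$. The boundary $\bdy F$ is the Cantor set of infinite reduced words, in which two words are at distance $2^{-k}$ if their longest common prefix has length $k$. For $A\subset\bdy F$ write $A^*=\bdy F-A$.

A \emph{cut} is a partition $\alpha=\{A,A^*\}$ of $\bdy F$ into two nonempty clopen sets, called its \emph{sides}. Two cuts \emph{cross} if each side of one meets each side of the other. Otherwise they are \emph{nested}. A cut \emph{lies in} a set $Z\subset \bdy F$ if one of its sides is contained in $Z$. Thus $\beta$ is nested with $\alpha$ if and only if $\beta$ lies in a side of $\alpha$, and this side is unique when $\beta\ne\alpha$. We say that $\alpha$ \emph{separates} two cuts, both different from $\alpha$, if they lie in opposite sides of $\alpha$.

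\begin{definition}
A \emph{system} is a nonempty, $F$-invariant set of pairwise nested cuts that consists of finitely many orbits.
\end{definition}

\begin{lemma}\label{LemmaSmall}
For each cut $\alpha$ there is $k$ with the following property: if $g\in F$ has length $|g|\ge k$, then all words in one of the sides of $g\alpha$ begin with the first $|g|-k$ letters of $g$. Consequently $\alpha$ has trivial stabilizer, and only finitely many translates of $\alpha$ cross any given cut $\beta$.
\end{lemma}

\begin{proof}
Choose $k$ so that the first $k$ letters of a word determine which side of $\alpha$ contains it. One side $A$ contains no word beginning with the first $k$ letters of $g^{-1}$. For $\xi\in A$, fewer than $k$ letters of $g$ cancel in $g\xi$. This proves the first assertion.

It follows that the smaller of the diameters of the two sides of $g\alpha$ tends to $0$ as $|g|\to\infty$. Both sides of $\alpha$ have positive diameter, so its stabilizer is finite and hence trivial. The sides of $\beta$ are a positive distance apart, so $g\alpha$ lies in one of them when $|g|$ is large.
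\end{proof}

\subsection{The free splitting complex in terms of cuts}

The following dictionary is well known in various forms; compare \cite{ScottSwarup} and \cite[Section~1.4]{HM}. For completeness we prove it in Section~\ref{SecDictionary}, which a reader who knows it may skip.

\begin{lemma}\label{LemmaDictionary}
There is a bijection $T\mapsto\cS(T)$ from conjugacy classes of free splittings to systems, and an equivariant bijection from the edges of $T$ to the cuts of $\cS(T)$, such that:
\begin{enumerate}
\item An edge separates two other edges if and only if its cut separates their cuts.
\item Collapsing some orbits of edges of $T$ deletes their cuts from $\cS(T)$.
\end{enumerate}
\end{lemma}

From now on we identify simplices of $\FS(F)$ with systems. A \emph{vertex} is a system with one orbit, and the vertices of a system are its orbits. Two vertices $x,y$ satisfy $d(x,y)\le1$ if and only if $x\cup y$ is a system.

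\subsection{Proof of Lemma \ref{LemmaDictionary}}\label{SecDictionary}

Removing an open edge from a tree leaves two \emph{half-trees} $U,U^*$. A tree is canonically determined by its set of half-trees, ordered by inclusion and equipped with the involution $*$. We use Dunwoody's theorem \cite[Theorem~2.1]{Dunwoody} in the following form. \emph{Given a set of pairwise nested cuts, suppose that for any two of their sides $A,B$ only finitely many of their sides $C$ satisfy $A\subset C\subset B$. Then there are a tree $T$ and an order isomorphism $A\mapsto T_A$, commuting with $*$, from the sides to the half-trees of $T$.}

\subparagraph{From trees to systems.} Let $F$ act on a tree $T$ with trivial edge stabilizers, and fix a vertex $x$. For a half-tree $U$ bounded by an edge $e$, put $F_U=\{g \mid gx\in U\}$. If $s$ is a basis element and exactly one of $g,gs$ is in $F_U$, then $g^{-1}e\subset[x,sx]$, and this happens for only finitely many $g$. So beyond some fixed length, the prefixes of an infinite word are either all in $F_U$ or all outside it. The words of the first kind form a clopen set $U^\infty$.

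Replacing $x$ by $x'$ alters $F_U$ only at the finitely many $g$ with $g^{-1}e\subset[x,x']$, so $U^\infty$ does not depend on $x$. The map $U\mapsto U^\infty$ is equivariant, preserves inclusions, and commutes with $*$. Collapsing edges outside the orbit of $e$ does not change $F_U$, which gives~(2).

Now let $T$ be a free splitting. By minimality $e$ lies on the axis of some element, so $F_U$ is infinite and $U^\infty\neq\emptyset$. If $V\subsetneq U$, then $U$ contains a half-tree disjoint from $V$, because valences are at least $3$; hence $V^\infty\subsetneq U^\infty$. If $U\not\subset V$, then one of $V\subsetneq U$, $U\subset V^*$, $V^*\subset U$ holds, and each of these excludes $U^\infty\subset V^\infty$. Thus $U\mapsto U^\infty$ is an order isomorphism onto the set of sides of a system $\cS(T)$. This proves~(1), and shows that $\cS(T)$ determines $T$ up to conjugacy.

\subparagraph{From systems to trees.} Let $\cS$ be a system. The inclusions $A\subset C\subset B$ bound the diameters of both $C$ and $C^*$ from below, so Dunwoody's theorem applies by Lemma~\ref{LemmaSmall}. It gives a tree $T$ whose edges are the cuts of $\cS$, and $F$ acts on $T$ with trivial edge stabilizers.

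Take $x$ to be an endpoint of an edge $\gamma$, and let $A$ be a side of a cut of $\cS$. If $g$ is a long prefix of a word in $A$, then by Lemma~\ref{LemmaSmall} a side of $g\gamma$ is properly contained in $A$, and so $gx\in T_A$. Therefore $A\subset (T_A)^\infty$. The same holds for $A^*$, so $A=(T_A)^\infty$. In particular every half-tree meets every orbit of vertices, so the action is minimal. A vertex of valence $2$ would have trivial stabilizer, so its two edges would give sets $F_U$ differing in at most one element, and would therefore be the same cut. Hence all valences are at least $3$, and $T$ is a free splitting with $\cS(T)=\cS$. \qed

\section{Surgery}\label{SecSurgery}

For the rest of the paper, fix a base vertex $o$ and a cut $\eta=\{H,H^*\}$ belonging to $o$. The translates of $\eta$ are pairwise nested. For a system $\cS$, let $\|\cS\|$ be the number of cuts of $\cS$ that cross $\eta$. This number is finite by Lemma~\ref{LemmaSmall}. If it is $0$, then $\cS\cup o$ is a system.

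\begin{definition}[Surgery]
Suppose $\|\cS\|>0$. Among the sides of those cuts of $\cS$ that cross $\eta$, let $A$ be minimal under inclusion. We call $A$ an \emph{innermost side} of $\cS$. Put
$$A_1=A\cap H,\qquad A_2=A\cap H^*,\qquad \alpha=\{A,A^*\},\qquad \alpha_j=\{A_j,A_j^*\}.$$
The nonempty clopen sets $A^*,A_1,A_2$ partition $\bdy F$, so $\alpha_1,\alpha_2$ are cuts. For $g\in F$, the \emph{children} of $g\alpha$ are $g\alpha_1$ and $g\alpha_2$. This is unambiguous because $\alpha$ has trivial stabilizer. Every other cut of $\cS$ is its own only child. \emph{Surgery along $A$} replaces $\cS$ by the set $\cS'$ of all children of its cuts.
\end{definition}

A child of $\alpha$ may already belong to $\cS$, so different cuts can have a child in common.

\begin{lemma}\label{LemmaSurgery}
In this notation the following hold:
\begin{enumerate}
\item If $B\subsetneq A$ is a side of a cut of $\cS$, then $B\subset A_1$ or $B\subset A_2$. Hence every cut of $\cS$ lies in one of $A^*,A_1,A_2$.
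\item $\cS\cup\cS'$ is a system.
\item $\|\cS'\|<\|\cS\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By minimality of $A$, the cut $\{B,B^*\}$ does not cross $\eta$. Since $B^*\supset A^*$ meets both $H$ and $H^*$, the set $B$ must miss one of them.

(2) Any cut lying in one of $A^*,A_1,A_2$ is nested with both $\alpha_1$ and $\alpha_2$. This applies to $\alpha_1$, to $\alpha_2$, and by (1) to every cut of $\cS$. By equivariance, it remains to compare the children of $\alpha$ with those of $g\alpha$ for $g\neq1$. The cuts $\alpha$ and $g\alpha$ are distinct and nested, so there are four cases. If $gA\subset A^*$, the children of $g\alpha$ lie in $A^*$. If $gA\subsetneq A$, they lie in $A_1$ or $A_2$ by (1). The case $A\subsetneq gA$ is symmetric to this one.

In the last case $gA^*\subsetneq A$, and equivalently $A^*\subsetneq gA$. By (1) and its translate by $g$, there are a side $P$ of $\eta$ and a side $Q$ of $g\eta$ such that
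$$gA^*\subset P^*\qquad\text{and}\qquad A^*\subset Q^*.$$
Since $A^*$ meets both $P$ and $P^*$, so does $Q^*$. Since $gA^*$ meets $Q$, so does $P^*$. But $\eta$ and $g\eta$ are nested, so the fourth intersection $P\cap Q$ is empty. Therefore $gA^*\cup Q\subset A\cap P^*$. One child of $g\alpha$ has the side $gA\cap Q$, and the other has the side $(gA\cap Q^*)^*=gA^*\cup Q$. So both lie in $A\cap P^*$, which is $A_1$ or $A_2$.

(3) For a cut $\beta$, let $\iota(\beta)$ be the number of translates of $\beta$ that cross $\eta$. Since stabilizers are trivial, this is also the number of translates of $\eta$ that cross $\beta$. It suffices to prove that $\iota(\alpha_1)+\iota(\alpha_2)<\iota(\alpha)$.

Suppose $g\eta$ crosses $\alpha_1$. Some side $Q$ of $g\eta$ is contained in $H$ or in $H^*$, and $Q$ meets $A_1$, so $Q\subset H$. Then $Q\cap A=Q\cap A_1$ and $Q\cap A^*=Q\cap A_1^*$ are nonempty, and $Q^*\supset H^*$ also meets both $A$ and $A^*$. So $g\eta$ crosses $\alpha$. It does not cross $\alpha_2$, since $Q\cap A_2=\emptyset$. The same holds with the indices $1,2$ exchanged. Finally, $\eta$ itself crosses $\alpha$ and crosses neither child.
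\end{proof}

By (2) and (3), repeated surgery joins any vertex to $o$ by an edge path. Thus $\FS(F)$ is connected.

\section{The linear isoperimetric inequality}\label{SecIso}

Let $(x_1,\dots,x_m)$ be a cyclic sequence of $m\ge3$ vertices of a connected graph with edges of length $1$. An \emph{$r$-filling} of this sequence is a triangulated disc with vertices labelled by vertices of the graph, such that the boundary reads $x_1,\dots,x_m$ and adjacent vertices have labels at distance at most $r$. The sequence is a \emph{loop} if $d(x_i,x_{i+1})\le1$ for all $i$ modulo $m$.

\begin{theorem}[Gromov \cite{Gromov}; see {\cite[Theorem~III.H.2.9]{BH}}]\label{ThmIso}
A connected graph is Gromov hyperbolic if there are constants $r,C$ such that every loop $(x_1,\dots,x_m)$ has an $r$-filling with at most $Cm$ triangles.
\end{theorem}

\subparagraph{Remark.} The theorem in \cite{BH} concerns arbitrary geodesic spaces, so local finiteness is not required. Its hypothesis is that each rectifiable closed curve extends to a map of a triangulated disc, not necessarily continuous, whose triangles have uniformly bounded images and are linearly bounded in number by the length $\ell$ of the curve. Our hypothesis implies this one. Divide the curve into $m$ arcs of length less than $1$, where $3\le m\le\ell+3$, and take an $r$-filling of the loop formed by vertices nearest to the division points. Send each interior point of the disc to a label of the smallest cell containing it. Every triangle then has image of diameter at most $r+3$.

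\medskip

Put $D=6n^2$. By Theorem~\ref{ThmIso}, the Main Theorem is a consequence of the next proposition, which is proved in Section~\ref{SecMain}.

\begin{proposition}\label{PropFill}
Every loop $(x_1,\dots,x_m)$ in $\FS(F)$ has a $(2D+2)$-filling with at most $5m$ triangles.
\end{proposition}

Coarse triangles are essential here. Webb \cite{Webb} showed that in all but finitely many ranks no isoperimetric inequality holds for fillings by the actual $2$-simplices of $\FS(F)$.

\section{Diameter bounds along surgery sequences}\label{SecBound}

A \emph{pair} $(\cR,\cB)$ consists of two systems, red and blue, whose union is a system. A surgery on $\cR\cup\cB$ produces a new pair $(\cR',\cB')$, where $\cR'$ consists of the children of red cuts and $\cB'$ of the children of blue cuts. We write
$$(\cR,\cB)\to(\cR',\cB')$$
if the second pair is obtained in this way \emph{and} $\cR\cap\cB=\emptyset$. The systems $\cR'$ and $\cB'$ are allowed to intersect.

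\begin{proposition}\label{PropBound}
If $(\cR_0,\cB_0)\to\cdots\to(\cR_K,\cB_K)$ with $K\ge0$, then every vertex of $\cR_0\cup\cB_0$ is within distance $D$ of every vertex of $\cR_K\cup\cB_K$.
\end{proposition}

\begin{proof}
We may assume $K\ge1$. For $k<K$ the colors are disjoint, so each cut of $\cR_k$ lies in exactly one side of each cut of $\cB_k$. Call two cuts of $\cR_k$ equivalent if no cut of $\cB_k$ separates them, and let $V_k$ be the $F$-set of equivalence classes.

By Lemma~\ref{LemmaDictionary}, the classes are the components of the red subforest in the free splitting given by $\cR_k\cup\cB_k$. Collapsing that subforest turns them into vertices of the free splitting given by $\cB_k$. So $V_k$ has at most $3n-3$ orbits, and the stabilizer of each class is a free factor of rank less than $n$.

\subparagraph{Step 1: Passing from children to parents.} Let $k+1<K$. We claim that if $\beta\in\cB_k$ separates $\rho,\sigma\in\cR_k$, then some child of $\beta$ separates each child of $\rho$ from each child of $\sigma$. Use the notation of Section~\ref{SecSurgery} for the surgery performed on $\cR_k\cup\cB_k$.

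Suppose $\alpha$ is red, so that blue cuts are unchanged. By Lemma~\ref{LemmaSurgery}(1), any blue cut has a side $B$ contained in one of $A^*,A_1,A_2$, and then $\alpha,\alpha_1,\alpha_2$ all lie in $B^*$. By equivariance, each red child lies in the same side of $\beta$ as its parent, and the claim follows.

Suppose $\alpha$ is blue, so that red cuts are unchanged. There is nothing to prove unless $\beta$ is a translate of $\alpha$, so we may assume that $\beta=\alpha$, that $\rho$ lies in $A$, and that $\sigma$ lies in $A^*$. By Lemma~\ref{LemmaSurgery}(1), $\rho$ lies in some $A_j$, and then $\alpha_j$ separates $\rho$ from $\sigma$.

The claim shows that equivalent children have equivalent parents. Sending the class of a child to the class of any of its parents therefore defines an equivariant surjection $p_k\colon V_{k+1}\to V_k$.

\subparagraph{Step 2: Complexity.} For $k<K$ define
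$$c_k=\sum_{v}\bigl(n-\rank\Stab(v)\bigr),$$
where $v$ runs over orbit representatives of $V_k$. Each term is positive, and $1\le c_k\le n(3n-3)$. For $v\in V_{k+1}$ we have an inclusion of free factors $\Stab(v)\subset\Stab(p_k(v))$, which is an equality if the ranks agree. It follows that $c_k\le c_{k+1}$. If equality holds, then $p_k$ is bijective on orbits and preserves stabilizers, so $p_k$ is a bijection.

\subparagraph{Step 3: Constant complexity.} We claim that if $i\le j<K$ and $c_i=c_j$, then $\cR_i\cup\cB_j$ is a system. Let $\rho\in\cR_i$ and $\beta\in\cB_j$. By Step~2 the composite $V_j\to V_i$ is injective. So the descendants of $\rho$ in $\cR_j$ are all equivalent, and they all lie in the same side $B$ of $\beta$.

If both children of a cut lie in $B$, then so does the cut. Indeed, the symmetric difference of a side of $\alpha_1$ and a side of $\alpha_2$ is always a side of $\alpha$. Going back one generation at a time, we conclude that $\rho$ lies in $B$. Thus $\rho$ and $\beta$ are nested, which proves the claim.

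\medskip

To finish, divide $\{0,\dots,K-1\}$ into $N\le n(3n-3)$ intervals on which $c_k$ is constant, and let $[i,j]$ be one of them. By Step~3, every vertex of $\cR_i$ is within distance $1$ of a vertex of $\cB_j$. By Lemma~\ref{LemmaSurgery}(2), that vertex is within distance $1$ of every vertex of $\cR_{j+1}\cup\cB_{j+1}$. Concatenating, with one initial step to reach $\cR_0$, we obtain the bound $2N+1\le D$.
\end{proof}

\section{Proof of the Main Theorem}\label{SecMain}

The idea is to perform surgery on a whole loop until two neighbors meet, and then to merge them. A merger shortens the loop in one place, but meanwhile the loop may have moved everywhere, and we cannot afford to pay for all of that motion. So for each pair of neighbors we keep a marker at the place where they became neighbors, and we fill the sequence of markers instead. Surgery leaves the markers fixed, a merger affects only three of them, and Proposition~\ref{PropBound} keeps each marker close to its pair.

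\begin{definition}[Markers and marked cycles]
A vertex $x$ is a \emph{marker} for a pair $(\cR,\cB)$ if there is a sequence $(\cR_0,\cB_0)\to\cdots\to(\cR_K,\cB_K)=(\cR,\cB)$, with $K\ge0$, such that $x$ is a vertex of $\cR_0\cup\cB_0$.

A \emph{marked cycle} of length $m\ge3$ consists of systems $\cS_i$ and vertices $x_i$, indexed modulo $m$, such that each $(\cS_i,\cS_{i+1})$ is a pair with marker $x_i$.
\end{definition}

A loop $(x_1,\dots,x_m)$ becomes a marked cycle on setting $\cS_i=x_i$. So Proposition~\ref{PropFill} is a special case of the following lemma.

\begin{lemma}\label{LemmaCycle}
For every marked cycle of length $m$, the sequence $(x_1,\dots,x_m)$ has a $(2D+2)$-filling with at most $5m$ triangles.
\end{lemma}

\begin{proof}
By Proposition~\ref{PropBound}, each $x_i$ is within distance $D$ of every vertex of $\cS_i\cup\cS_{i+1}$. Vertices of consecutive systems are at distance at most $1$, and so:
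\begin{itemize}
\item[$(*)$] Every vertex of $\cS_i$ is within distance $D+1$ of $x_{i-2},x_{i-1},x_i,x_{i+1}$.
\end{itemize}
We argue by induction on $m$, and for fixed $m$ by induction on $W=\sum_i\|\cS_i\|$.

\subparagraph{Case 1: $m\le4$ or $W=0$.} All the markers are within distance $D+1$ of a single vertex. If $m\le4$ this follows from $(*)$. If $W=0$ the vertex $o$ will do, since each $\cS_i\cup o$ is a system. Dividing an $m$-gon by diagonals gives a $(2D+2)$-filling with $m-2$ triangles.

\medskip
In the remaining cases we assume $m\ge5$ and $W>0$.

\subparagraph{Case 2: $\cS_i\cap\cS_{i+1}=\emptyset$ for all $i$.} Consider the finitely many cuts of $\cS_1\cup\dots\cup\cS_m$ that cross $\eta$. Among their sides choose $A$ minimal under inclusion, and let $\alpha=\{A,A^*\}$. Then $A$ is an innermost side of each of the systems $\cS_i$ and $\cS_i\cup\cS_{i+1}$ that contains $\alpha$. Let $\cS_i'$ be the result of surgery along $A$ if $\alpha\in\cS_i$, and let $\cS_i'=\cS_i$ otherwise.

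For each $i$, either the pair $(\cS_i,\cS_{i+1})$ is unchanged or $(\cS_i,\cS_{i+1})\to(\cS_i',\cS_{i+1}')$. So the systems $\cS_i'$ form a marked cycle \emph{with the same markers}. By Lemma~\ref{LemmaSurgery}(3) the value of $W$ has decreased, and induction gives the required filling.

\subparagraph{Case 3: $\cS_i$ and $\cS_{i+1}$ have a common vertex $y$ for some $i$.} Replace the two terms $\cS_i,\cS_{i+1}$ by the single system $y$. Both $(\cS_{i-1},y)$ and $(y,\cS_{i+2})$ are pairs, and $y$ is a marker for each of them. Keeping all the other markers, we obtain a marked cycle of length $m-1$ with marker sequence
$$(\dots,x_{i-2},\,y,\,y,\,x_{i+2},\dots).$$
By induction this sequence has a $(2D+2)$-filling with at most $5(m-1)$ triangles. Along the boundary arc labelled $x_{i-2},y,y,x_{i+2}$, attach a heptagon labelled
$$x_{i-2},\ x_{i-1},\ x_i,\ x_{i+1},\ x_{i+2},\ y,\ y,$$
and divide it into five triangles by the diagonals from the corner labelled $x_i$. By $(*)$, applied to $\cS_i$ and to $\cS_{i+1}$, all seven labels are within distance $D+1$ of $y$. The result is a $(2D+2)$-filling of $(x_1,\dots,x_m)$ with at most $5m$ triangles.
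\end{proof}

This proves Proposition~\ref{PropFill}, and the Main Theorem follows from Theorem~\ref{ThmIso}. \qed

\begin{thebibliography}{99}

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{Subfactor projections}, J. Topol. \textbf{7} (2014), 771--804. arXiv:1211.1730.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CQR} M.~Clay, Y.~Qing, and K.~Rafi, \emph{Uniform fellow traveling between surgery paths in the sphere graph}, Algebr. Geom. Topol. \textbf{17} (2017). arXiv:1610.05832.

\bibitem{Dunwoody} M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

\bibitem{Gromov} M.~Gromov, \emph{Hyperbolic groups}, Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{HM} M.~Handel and L.~Mosher, \emph{The free splitting complex of a free group, I: Hyperbolicity}, Geom. Topol. \textbf{17} (2013). arXiv:1111.1994.

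\bibitem{HMrel} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes I: Hyperbolicity}, arXiv:1407.3508.

\bibitem{HMoverview} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes: An overview}, arXiv:2607.19249.

\bibitem{Hatcher} A.~Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. \textbf{70} (1995), 39--62.

\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{Isoperimetric inequalities for automorphism groups of free groups}, Pacific J. Math. \textbf{173} (1996), 425--441.

\bibitem{HH} A.~Hilion and C.~Horbez, \emph{The hyperbolicity of the sphere complex via surgery paths}, J. Reine Angew. Math. \textbf{730} (2017), 135--161. arXiv:1210.6183.

\bibitem{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

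\bibitem{ScottSwarup} P.~Scott and G.~A. Swarup, \emph{Splittings of groups and intersection numbers}, Geom. Topol. \textbf{4} (2000), 179--218.

\bibitem{ScottWall} P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory}, Homological group theory, London Math. Soc. Lecture Note Ser. 36, 1979, 137--203.

\bibitem{Stallings} J.~Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968), 312--334.

\bibitem{Webb} R.~C.~H. Webb, \emph{Contractible, hyperbolic but non-CAT(0) complexes}, Geom. Funct. Anal. \textbf{30} (2020).

\end{thebibliography}

\end{document}
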